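\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Id}{\mathsf{I}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\df}{def}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\begin{center}
{\bf \Large A Priori Bounds on the Number of Shifts in}\\[3pt]
{\bf \Large Conservation Laws of Nonlinear Lattices}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We bound the number of shifts in a polynomial conserved density of a nonlinear differential-difference equation (DDE) in terms of the rank of the density. With these bounds, the method of undetermined coefficients finds every density of a given rank.

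For any nonlinear scalar polynomial DDE with shifts between $-L$ and $L$, a density of degree $d$ needs at most $L(2d-1)$ shifts. A linear bound also holds for a class of systems that contains the Toda, Ablowitz-Ladik, Belov-Chaltikian, and three-field Blaszak-Marciniak lattices.

For arbitrary dilation invariant systems we identify the only obstruction. The densities of each rank form a finite-dimensional space if and only if no non-constant polynomial has zero time derivative. In that case we give an explicit bound.

Without this condition there is no computable bound. Whether a dilation invariant, quadratic, nearest neighbor lattice has a density of a prescribed rank is undecidable, even when the number of components, the weights, and the rank are fixed.

\tableofcontents

\section{Introduction}
Conserved densities are used to test the integrability of nonlinear lattices and to monitor numerical schemes. A standard way to compute them is the method of undetermined coefficients \cite{GHE,GH98,GH11}. One selects a rank, combines monomials of that rank, and solves a linear system. For a partial differential equation with positive weights there are finitely many monomials of each rank, so nothing is missed. On a lattice the monomials $uu_1,uu_2,uu_3,\ldots$ all have the same rank, and the candidate has to be cut off somewhere.

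Hereman, Adams, Eklund, Hickman, and Herbst \cite{HAEHH} identify the lack of an {\em a priori} bound on the shifts as the basic difference between the two settings. Their candidates are built from time derivatives of unshifted monomials, and this can lose densities. For instance, for $\dot u=u^2(u_1-u_{-1})$ the only quadratic term produced is $u^2$, although $uu_1$ is conserved.

Their remedy is the leading order analysis of Hickman \cite{Hickman}, which builds on \cite{HH}. For a given large number $q$ of shifts, it shows that a scalar lattice has at most one density with $q$ shifts, modulo shorter ones, and it supplies the leading term. It treats one value of $q$ at a time. The symmetry approach of Levi and Yamilov \cite{LY}, Adler \cite{Adler}, and Mikhailov, Novikov, and Wang \cite{MNW} yields necessary conditions for densities or symmetries of high order. These exclude high orders when a condition fails, but they do not aim at a bound when the conditions hold. For a scalar lattice in which $\partial F/\partial u_{-L}$ is not constant, growth of the degree with $q$ can be read off from the product formula for the leading term in \cite{HAEHH}. We know of no earlier bound for all nonlinear scalar lattices or for general systems.

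In Part I we prove such bounds. Theorem~\ref{linear} gives a bound that is linear in the rank, under a nonsingularity condition that can be checked by inspection. Corollary~\ref{scalar} covers every nonlinear scalar lattice. Theorem~\ref{general} replaces nonsingularity by the absence of local integrals, which for dilation invariant systems is also necessary (Corollary~\ref{criterion}). In Part II we show that no algorithm can treat all systems (Theorem~\ref{undecidable}).

Several tools are borrowed. The adjoint equation (\ref{adjoint}) and the practice of tracking extreme shifts are standard \cite{LY,Adler,Hickman}. Our offsets play the role of Douglis-Nirenberg weights \cite{DN}. Encoding polynomials by tensor products of matrix powers is a known device in undecidability proofs \cite{BHHKP}.

\vskip 15pt
\noindent{\Large\bf Part I: Bounds on the Number of Shifts}

\section{Nonlinear DDEs and Conservation Laws}
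Consider a lattice with $N$ components,
\begin{equation}\label{dde}
\dot u^\alpha=F^\alpha({\bf u}_{-L},\ldots,{\bf u}_L),\qquad \alpha=1,\ldots,N,\quad L\ge1,
\end{equation}
where the $F^\alpha$ are polynomials with constant complex coefficients. The variable $u^\alpha_n$ has {\em site} $n$, and the subscript $0$ is dropped. The shift is $\D u^\alpha_n=u^\alpha_{n+1}$, and $\Delta=\D-\Id$. The letters $x,y,z$ stand for variables. For $z=u_n^\alpha$ put $F_z=\D^nF^\alpha$, so that $\D_t=\sum_zF_z\,\partial/\partial z$.

A polynomial $\rho$ is a {\em density} if $\D_t\rho+\Delta J=0$ for some polynomial $J$. Constants and total differences are {\em trivial}, and densities are counted modulo trivial ones. Drop the constant term of $\rho$ and form the formal sum
\[
\cI=\sum_{n\in\mathbb Z}\D^n\rho .
\]
Each variable occurs in finitely many monomials of $\cI$, and $\cI=0$ exactly when $\rho$ is trivial. The {\em order} $q$ of $\rho$ is the largest difference of two sites within one monomial of $\cI$. It is the least $q$ for which $\rho$ is equivalent to a polynomial in ${\bf u},\ldots,{\bf u}_q$.

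If $\rho$ is a density, $\D_t\cI$ contains no non-constant monomial. Differentiation with respect to $y$ shows that the variational derivatives $r_y=\partial\cI/\partial y$ satisfy
\begin{equation}\label{adjoint}
\D_t r_y=-\sum_z r_z\,\frac{\partial F_z}{\partial y}.
\end{equation}

Assign to each component a positive integer {\em weight} $W$, independent of the site, and let $\omega$ be the smallest weight. Positive rational weights can be rescaled to integers. The {\em rank} $W(M)$ of a monomial $M$ is its total weight. The rank of a polynomial is the largest rank of its monomials, and the polynomial is {\em uniform} if these ranks are equal. Fix an integer $\delta\ge1$ such that every monomial $M$ of every $F_z$ has {\em defect}
\[
\df M=W(z)+\delta-W(M)\ge0 .
\]
The terms of defect zero form the {\em leading part} $\hat F_z$. The derivation $\E=\sum_z\hat F_z\,\partial/\partial z$ raises ranks by exactly $\delta$. The lattice is {\em dilation invariant} if $F=\hat F$, that is, if $\D_t=\E$.

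Every nonlinear lattice fits this scheme: take $W=1$ and $\delta=\deg F-1$, so that rank is degree. Auxiliary parameters with weight are not needed.

\section{A Classic Example: The Kac-van Moerbeke Lattice}\label{kvm}
The idea behind the linear bound is easiest to see for
\begin{equation}\label{volterra}
\dot u=u(u_1-u_{-1}).
\end{equation}
Let $\rho$ have degree $d\ge2$ and order $q\ge 1$, and put $r=\partial\cI/\partial u$. We compute $\D_t^jr$ in two ways.

First, (\ref{adjoint}) reads $\D_tr=(u_{-1}-u_1)r-u_{-1}\D^{-1}r+u_1\D r$. Hence $\D_t^jr$ is a combination of shifts of $r$ with coefficients in $u_{-j},\ldots,u_j$. Its degree in the variables at sites below $-j$ is therefore at most $d-1$.

Second, the lowest site in $r$ is $-q$, and (\ref{volterra}) gives
\[
\frac{\partial(\D_t^jr)}{\partial u_{-q-j}}=(-1)^j\,u_{-q}\,u_{-q-1}\cdots u_{-q-j+1}\,\frac{\partial r}{\partial u_{-q}}\ne0 .
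\]
So $\D_t^jr$ has degree at least $j+1$ in the variables at sites $\le-q$. For $j=d-1$ the two statements conflict unless $q\le d-1$.

This bound is attained. The coefficient of $\D^0$ in $(\D+u\D^{-1})^{2d}$ is a well-known density of degree $d$ \cite{Suris}. It is a sum over closed walks, and its only monomials of order $d-1$ are shifts of $uu_1\cdots u_{d-1}$, with positive coefficients.

\section{A Linear Bound}
\subsection{Regular Lattices}
For systems, the matrix of coefficients of the lowest shift is often singular. We therefore stagger the components. Choose real {\em offsets} $\theta_\alpha$ and give $u_n^\alpha$ the {\em position} $p(u^\alpha_n)=n+\theta_\alpha$. Choose $a>0$, $b>0$, and $\kappa\ge0$ such that
\begin{equation}\label{reach}
|p(z)-p(x)|\le b,\qquad p(z)-p(x)\le a+\kappa\,\df M,
\end{equation}
whenever $x$ occurs in a monomial $M$ of $F_z$. Thus $a$ bounds the reach of the leading part to the left. Once $a$ has this property, suitable $b$ and $\kappa$ exist. One can take $\kappa=0$ if no other term reaches further than $a$. Define
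\[
\Lambda(z,x)=\begin{cases}\partial\hat F_z/\partial x&\text{if }p(x)=p(z)-a,\\ 0&\text{otherwise.}\end{cases}
\]
We call the lattice {\em regular} if the rows $\Lambda(z,\cdot)$ that belong to variables $z$ with a common position are linearly independent over the polynomials. By shift invariance there are at most $N$ positions to check.

The {\em spread} of $\rho$ is the largest difference of two positions within one monomial of $\cI$. It differs from the order by at most $\max\theta_\alpha-\min\theta_\alpha$. Densities of rank below $2\omega$ are linear and have order zero.

\begin{theorem}\label{linear}
A density of rank at most $R$, with $R\ge2\omega$, of a regular lattice has spread at most
\begin{equation}\label{linbound}
b\left(\left\lfloor\frac{R-2\omega}{\delta}\right\rfloor+3\right)+\kappa(R-2\omega).
\end{equation}
\end{theorem}

\begin{proof}
Suppose a monomial of $\cI$ contains variables $x_*$ and $y$ with $p(y)-p(x_*)=s>0$. Then $\partial r_y/\partial x_*\ne0$. Every $r_z$ has rank at most $R-\omega$. Put
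\[
j=\lfloor (R-2\omega)/\delta\rfloor+1,\qquad \tau=p(x_*)+\kappa(R-2\omega).
\]

\noindent{\bf Step 1: Select the highest terms.}
The differential $\dd A$ of a polynomial is a combination of terms $B\,\dd x$, where $B$ is a monomial. Such a term occurs exactly when $Bx$ occurs in $A$. Give it the {\em height}
\[
\bigl(\kappa W(Bx)-p(x),\;W(Bx)\bigr),
\]
and order heights lexicographically. Let $[\dd A]$ be the part of $\dd A$ of greatest height. All its terms share the same $W(Bx)$ and $p(x)$.

Every term of $\dd r_y$ has $\omega\le W(Bx)\le R-\omega$, and one of them has $x=x_*$. Comparison with that term shows that the terms of $[\dd r_y]$ have $p(x)\le\tau$.

\vskip 4pt
\noindent{\bf Step 2: Propagate them.}
With $A_z=\partial A/\partial z$,
\begin{equation}\label{lie}
\dd(\D_tA)=\sum_z(\D_tA_z)\,\dd z+\sum_{z,x}A_z\frac{\partial F_z}{\partial x}\,\dd x .
\end{equation}
The first sum raises heights by at most $(\kappa\delta,\delta)$. In the second sum, a monomial $M$ of $F_z$ raises the height by
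\[
\bigl(\kappa(\delta-\df M)+p(z)-p(x),\;\delta-\df M\bigr).
\]
By (\ref{reach}) this is at most $(\kappa\delta+a,\delta)$, with equality exactly for the terms collected in $\Lambda$. Since $a>0$ and the lattice is regular,
\[
[\dd A]=\sum_zB_z\,\dd z\ne0\quad\Longrightarrow\quad[\dd(\D_tA)]=\sum_{z,x}B_z\Lambda(z,x)\,\dd x\ne0 .
\]
Apply this $j$ times to $A=r_y$. Then $\D_t^jr_y$ contains a monomial $B\,m_1\cdots m_j\,x_j$, where $B\,\dd x_0$ occurs in $[\dd r_y]$ and $m_i$ occurs in $\Lambda(x_{i-1},x_i)$. All $x_i$ have position at most $\tau$, so the variables in $m_i$ have position at most $\tau+b$. Moreover,
\[
W(m_1\cdots m_jx_j)=W(x_0)+j\delta\ge\omega+j\delta>R-\omega .
\]
So, in some monomial of $\D_t^jr_y$, the variables at positions $\le\tau+b$ have total weight above $R-\omega$.

\vskip 4pt
\noindent{\bf Step 3: Use the conservation law.}
Induction on $j$ with (\ref{adjoint}) and (\ref{reach}) gives
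\[
\D_t^jr_y=\sum_{|p(z)-p(y)|\le jb}C_z\,r_z ,
\]
where the polynomials $C_z$ involve only positions within $(j+1)b$ of $p(y)$. So, in every monomial of $\D_t^jr_y$, the variables at positions below $p(y)-(j+1)b$ have total weight at most $R-\omega$. By Step 2, $\tau+b\ge p(y)-(j+1)b$. This is $s\le(j+2)b+\kappa(R-2\omega)$, as claimed.
\end{proof}

\subsection{Scalar Lattices}
\begin{corollary}\label{scalar}
Let $\dot u=F(u_{-L},\ldots,u_L)$, where $F$ is any polynomial of degree $\nu\ge2$. A density of degree $d\ge2$ has order
\begin{equation}\label{scalarbound}
q\le L\left(\left\lfloor\frac{d-2}{\nu-1}\right\rfloor+3\right)+L(d-2)\le L(2d-1).
\end{equation}
The term $L(d-2)$ can be omitted if the part of $F$ of degree $\nu$ involves $u_L$ or $u_{-L}$.
\end{corollary}

\begin{proof}
Take $W=1$, $\delta=\nu-1$, $\theta=0$, and $b=\kappa=L$. Suppose $\hat F$ involves a shifted variable. After the reflection $u_n\to u_{-n}$, if necessary, its lowest site is $-a<0$. Then $\Lambda(u,u_{-a})=\partial\hat F/\partial u_{-a}\ne0$, and Theorem~\ref{linear} applies. If $a=L$ we may take $\kappa=0$.

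There remains $\hat F=cu^\nu$ with $c\ne0$. Now (\ref{reach}) holds with $a=0$, and only Step 2 changes. Both sums in (\ref{lie}) contribute at the greatest height, and they send $[\dd A]=B\,\dd u_n$ to
\[
\bigl(\E B+c\nu u_n^{\delta}B\bigr)\,\dd u_n .
\]
If $B$ has degree $i$ in $u_n$, the new coefficient has degree $i+\delta$ in $u_n$, because $c(i+\nu)\ne0$. Thus $\D_t^jr_y$ has degree at least $1+j\delta$ in a variable $u_n$ with $n\le\tau$. This is the conclusion of Step 2.
\end{proof}

Nonlinearity is essential, since $\dot u=u_1-u_{-1}$ conserves $uu_q$ for every $q$.

The bound is nearly attained. If $\dot u=(u_1-u)(u-u_{-1})$, then $v=u_1-u$ satisfies (\ref{volterra}). The densities of Section~\ref{kvm}, written in terms of $u$, have degree $d$ and order $d$, because $vv_1\cdots v_{d-1}$ contains $-uu_d\,v_1\cdots v_{d-2}$. Replacing each $u_n$ by $u_{nL}$ gives densities of order $Ld$. For this lattice the corollary gives $q\le L(d+1)$.

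\subsection{Examples of Regular Systems}
Corollary~\ref{scalar} covers the scalar lattices in \cite{HAEHH}, including the Bogoyavlenskii and Gardner lattices. All the systems of DDEs treated there are regular. We list them with the nonzero entries of $\Lambda$ for the data in Table~\ref{tab}.

\vskip 4pt\noindent$\bullet$ Toda: $\dot u=v_{-1}-v$, $\dot v=v(u-u_1)$. Here $\Lambda(u,v_{-1})=1$ and $\Lambda(v,u)=v$.

\vskip 4pt\noindent$\bullet$ Ablowitz-Ladik: $\dot u=(1+uv)(u_1+u_{-1})-2u$, $\dot v=-(1+uv)(v_1+v_{-1})+2v$. Here $\Lambda(u,u_{-1})=uv$ and $\Lambda(v,v_{-1})=-uv$.

\vskip 4pt\noindent$\bullet$ Belov-Chaltikian: $\dot u=u(u_1-u_{-1})+v_{-1}-v$, $\dot v=v(u_2-u_{-1})$. Here $\Lambda(u,u_{-1})=-u$, $\Lambda(u,v_{-1})=1$, and $\Lambda(v,u_{-1})=-v$.

\vskip 4pt\noindent$\bullet$ Blaszak-Marciniak I: $\dot u=w_1-w_{-1}$, $\dot v=u_{-1}w_{-1}-uw$, $\dot w=w(v-v_1)$. Here $\Lambda(u,w_{-1})=-1$, $\Lambda(v,u_{-1})=w_{-1}$, and $\Lambda(w,v)=w$.

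\vskip 4pt\noindent$\bullet$ Blaszak-Marciniak II: $\dot u=v_1-v+u(w_{-1}-w)$, $\dot v=v(w_{-2}-w)$, $\dot w=u_1-u$. Here $\Lambda(u,v)=-1$, $\Lambda(v,w_{-2})=v$, and $\Lambda(w,u)=-1$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
Lattice&Weights&$\delta$&Offsets&$a$&$b$&Bound (\ref{linbound})\\ \hline
Toda&$1,2$&1&$0,\frac12$&$\frac12$&$\frac12$&$\frac12(R+1)$\\
Ablowitz-Ladik&$1,1$&2&$0,0$&1&1&$\lfloor R/2\rfloor+2$\\
Belov-Chaltikian&$1,2$&1&$0,0$&1&2&$2(R+1)$\\
Blaszak-Marciniak I&$1,2,3$&2&$0,-\frac13,\frac13$&$\frac23$&$\frac43$&$\frac43(\lfloor R/2\rfloor+2)$\\
Blaszak-Marciniak II&$2,3,1$&1&$0,-\frac23,\frac23$&$\frac23$&$\frac43$&$\frac43(R+1)$\\ \hline
\end{tabular}
\caption{Bounds on the spread of a density of rank $R$. In each case $\kappa=0$.}\label{tab}
\end{table}

\section{A Bound for Arbitrary Systems}
We now drop regularity. A {\em local integral} is a non-constant polynomial $A$ with $\E A=0$. Unlike a density, it has no flux. The uniform parts of positive rank of a local integral are again local integrals.

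\subsection{Gaps and Losses}
For a non-constant monomial $Z$, let $\lo Z$ and $\hi Z$ be its lowest and highest sites. A {\em cut} is a factorization $Z=PQ$ into non-constant monomials with $\hi P<\lo Q$. Its {\em gap} is $\lo Q-\hi P$. A monomial of rank at most $R$ has at most $R-1$ cuts, so a bound on the gaps bounds the order.

For a polynomial $A$ without constant term, let $e(A)$ be the least value of $\hi Z$ over its monomials, with $e(0)=\infty$. Let $\ell\ge0$. We say that $\E$ has {\em loss at most $\ell$ below rank $R$} if
\begin{equation}\label{loss}
e(\E A)\le e(A)+\ell
\end{equation}
for all nonzero uniform $A$ with $1\le W(A)<R$. The next two lemmas show that bounded loss forces bounded gaps, and that bounded gaps force bounded loss at the next rank.

\begin{lemma}\label{gaps}
Let $\E$ have loss at most $\ell$ below rank $R$, and put $G=(2^{R-1}-1)(\ell+2L)$. Let $X$ be a formal sum of non-constant monomials of rank at most $R$ in which each variable occurs finitely often. Let $T\in\mathbb Z\cup\{\infty\}$, with $T=\infty$ if some $F^\alpha$ has a constant term. Suppose $\D_tX$ has no non-constant monomial with $\hi<T$.

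Then every monomial of $X$ with $\hi<T-(R-1)L$ has all gaps at most $G$. If no $F^\alpha$ has a constant term, the gaps are at most $(R-1)(\ell+2L)$.
\end{lemma}

\begin{proof}
Let $\sigma=2$ if some $F^\alpha$ has a constant term, and $\sigma=1$ otherwise. Put
\[
\gamma_R=0,\qquad\gamma_k=\sigma\gamma_{k+1}+\ell+2L,\qquad T_k=T-(R-k)L .
\]
We prove the following by downward induction on $k$. The case $k=1$ is the lemma.
\begin{quote}
$(H_k)$ Every cut $PQ$ of a monomial of $X$ with $W(P)\ge k$ and $\hi Q<T_k$ has gap at most $\gamma_k$.
\end{quote}
The statement $(H_R)$ is vacuous. Assume $(H_{k+1})$, and let $PQ$ violate $(H_k)$. Then $W(P)=k$. Let $A$ be the polynomial for which $AQ$ is the sum of all terms of $X$ with a cut $P'Q$ such that $W(P')=k$. Then $A\ne0$ and $e(A)\le\hi P$. By (\ref{loss}), $\E A$ contains a monomial $S$, of rank $k+\delta$, with
\begin{equation}\label{wide}
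\lo Q-\hi S>\sigma\gamma_{k+1}+2L .
\end{equation}
We compute the coefficient of $SQ$ in $\D_tX$. A contribution comes from a monomial $Z$ of $X$, a variable $z$ in $Z$, and a monomial $M$ of $F_z$, with $(Z/z)M=SQ$. The sites in $M$ lie within $L$ of the site of $z$. By (\ref{wide}), $M$ cannot meet both $S$ and $Q$. This leaves three cases.

\vskip 3pt\noindent
(i) $M$ is non-constant and divides $S$. Then $Z=P'Q$ with $P'=(S/M)z$. This cut has gap above $\gamma_{k+1}$, and $W(P')=k+\df M$. So $(H_{k+1})$ forces $\df M=0$. These contributions add up to the coefficient of $S$ in $\E A$.

\vskip 3pt\noindent
(ii) $M$ is non-constant and divides $Q$. Then $Z=SQ'$ with $Q'=(Q/M)z$. This cut has gap above $\gamma_{k+1}$, with $W(S)\ge k+1$ and $\hi Q'<T_{k+1}$. It is excluded by $(H_{k+1})$.

\vskip 3pt\noindent
(iii) $M$ is constant. Then $\sigma=2$, $T=\infty$, and $Z=SQz$. By (\ref{wide}), one of $(Sz)Q$ and $S(Qz)$ is a cut with gap above $\gamma_{k+1}$. It is also excluded by $(H_{k+1})$.

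\vskip 3pt\noindent
Hence $SQ$ occurs in $\D_tX$. Since $\hi(SQ)<T$, this is a contradiction.
\end{proof}

Let $\mathcal M$ be the span of the monomials of rank exactly $R$ with all gaps at most $G$. It is a free module over $\mathbb C[\D,\D^{-1}]$, with the monomials having $\hi=0$ as a basis. To count them, list the variables of such a monomial by decreasing site. The components form a word of weight $R$. No such word is a prefix of another, so there are at most $N^R$ words. The successive differences of sites lie in $\{0,\ldots,G\}$. So the basis has at most
\[
n_*=N^R(G+1)^{R-1}
\]
elements.

\begin{lemma}\label{losses}
Let $\E$ have loss at most $\ell$ below rank $R$. Every uniform local integral of rank $R$ lies in $\mathcal M$. If there is none, then (\ref{loss}) holds at rank $R$ with $\ell$ replaced by $(R+2n_*)L$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{gaps} for the lattice $\dot{\bf u}=\hat{\bf F}$, which has no constant terms. With $T=\infty$ it gives the first claim.

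Suppose now that $\E$ is injective at rank $R$. Expand its values in the monomials with $\hi=0$. Then $\E|_{\mathcal M}$ is a finite matrix over $\mathbb C[\D,\D^{-1}]$ with $n\le n_*$ independent columns. Since $\E$ changes $\hi$ by at most $L$, the entries involve only $\D^{-L},\ldots,\D^L$. Note that $e(A)$ is the lowest power of $\D$ in the coordinates of $A$.

Choose a nonsingular $n\times n$ submatrix. The lowest power of $\D$ in its determinant is at most $nL$. In each cofactor it is at least $-(n-1)L$. Cramer's rule gives
\begin{equation}\label{cramer}
e(A')\ge e(\E A')-(2n_*-1)L\qquad\text{for all }A'\in\mathcal M .
\end{equation}

Let $A\ne0$ be uniform of rank $R$. After a shift, $e(\E A)=0$. Write $A=A'+A''$, where $A'$ collects the monomials with $\hi<-(R-1)L$. Lemma~\ref{gaps} with $T=0$ shows that $A'\in\mathcal M$. Since $e(\E A'')\ge-RL$, also $e(\E A')\ge-RL$. By (\ref{cramer}), $e(A)\ge-(R+2n_*)L$.
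\end{proof}

\subsection{The Bound and the Finiteness Criterion}
\begin{theorem}\label{general}
If (\ref{dde}) has no local integral of rank below $R$, then every density of rank at most $R$ has order at most $(2NL)^{3\cdot R!}$. For rational coefficients, the hypothesis can be decided by at most $R-1$ computations of the rank of a matrix.
\end{theorem}

\begin{proof}
Put $\ell_0=0$, and for $k\ge1$ define
\begin{equation}\label{recursion}
G_k=(2^{k-1}-1)(\ell_{k-1}+2L),\quad n_k=N^k(G_k+1)^{k-1},\quad\ell_k=(k+2n_k)L .
\end{equation}
The $\ell_k$ increase. Suppose $\E$ has loss at most $\ell_{k-1}$ below rank $k$, which is vacuous for $k=1$. By Lemma~\ref{losses}, a uniform local integral of rank $k$ exists if and only if the finite matrix of $\E|_{\mathcal M}$ has dependent columns. If none exists, $\E$ has loss at most $\ell_k$ below rank $k+1$. This gives the decision procedure.

Under the hypothesis, the loss below rank $R$ is thus at most $\ell_{R-1}$. Lemma~\ref{gaps} with $X=\cI$ and $T=\infty$ gives $q\le(R-1)G_R$.

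To estimate this, put $K=2NL$ and $\lambda_k=\ell_k+2L$. From $G_k+1\le2^{k-1}\lambda_{k-1}$ and $k+4\le2^{k+2}$ we get
\[
\lambda_k\le(k+4)n_kL\le K^{k^2-k+3}\,\lambda_{k-1}^{k-1}.
\]
Since $k^2-k+3\le4\cdot k!$, induction gives $\lambda_k\le K^{2(k+1)!}$. Finally, $(R-1)2^{R-1}\le2^{R!}$, so $(R-1)G_R\le K^{3\cdot R!}$.
\end{proof}

The bound does not depend on the coefficients or on the degree of $F$. For dilation invariant lattices the absence of local integrals is also necessary.

\begin{corollary}\label{criterion}
For a dilation invariant lattice the following are equivalent.

\noindent{\rm(a)} For every $R$, the densities of rank $R$ span a finite-dimensional space modulo trivial densities.

\noindent{\rm(b)} Every polynomial $A$ with $\D_tA=0$ is constant.
\end{corollary}

\begin{proof}
Theorem~\ref{general} shows that (b) implies (a). If (b) fails, take a uniform local integral $A$ with lowest site $0$ and highest site $h$. Each product $A\,\D^nA$ is a density of rank $2W(A)$. Let $x$ and $y$ be variables of $A$ at sites $0$ and $h$. For $n>h$, the derivative of $\sum_i\D^i(A\,\D^nA)$ with respect to $x$ and $\D^ny$ is $(\partial A/\partial x)\,\D^n(\partial A/\partial y)\ne0$. So these densities have the distinct orders $n+h$, and (a) fails.
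\end{proof}

\noindent{\bf Application.}
The estimate (\ref{recursion}) is crude, and one can often bound the loss directly. Take the relativistic Toda lattice \cite{Suris} in the form
\[
\dot u=u(u_{-1}-u_1+v-v_1),\qquad\dot v=v(u_{-1}-u),
\]
with $W=\delta=L=1$. The coefficient matrices of both extreme shifts are singular.

Let $A\ne0$ be uniform of positive rank. Let $\pi$ set to zero all variables at sites above $e(A)$, and put $B=\pi A\ne0$. Each $F_z$ is divisible by $z$, so $\pi\E A=\pi\E B$. If $n$ is the lowest site in $B$, then
\[
\frac{\partial(\pi\E B)}{\partial u_{n-1}}=u_n\frac{\partial B}{\partial u_n}+v_n\frac{\partial B}{\partial v_n}\ne0 .
\]
Hence $e(\E A)\le e(A)$, and the loss is zero at all ranks. By Lemma~\ref{gaps}, a density of degree $d$ has order at most $2(d-1)^2$.

\subsection{A Complete Method of Undetermined Coefficients}
For the lattices covered above, all densities of rank at most $R$ are found as follows.

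\vskip 4pt\noindent{\bf Step 1: Bound the order.} Obtain a bound $q$ from Theorem~\ref{linear}, Corollary~\ref{scalar}, or Theorem~\ref{general}.

\vskip 4pt\noindent{\bf Step 2: Form the candidate.} Combine, with undetermined coefficients, all monomials of rank at most $R$ with $\lo=0$ and $\hi\le q$.

\vskip 4pt\noindent{\bf Step 3: Compute the coefficients and the flux.} As in \cite{HAEHH}, shift every monomial of $\D_t\rho$ to $\lo=0$, move the resulting differences into the flux, and set the remainder to zero.

\vskip 4pt\noindent
If this linear system has only the zero solution, the lattice has no nontrivial polynomial density of rank at most $R$, with any number of shifts.

\vskip 15pt
\noindent{\Large\bf Part II: The Limits of Symbolic Computation}

\section{Lattices Without a Computable Bound}
When local integrals are present, the distances between the factors of a density can encode the solutions of a Diophantine equation.

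\subsection{A Lattice for Each Polynomial}
Let $\Phi\in\mathbb Z[n_1,\ldots,n_k]$ have degree at most $m$ in each unknown. Put $V=\mathbb C^{m+1}$ and $\xi(n)=(1,n,\ldots,n^m)$. Let $U$ be the invertible integer matrix with $U\xi(n)=\xi(n+1)$. Let $\tilde\Phi$ be the $k$-linear form on $V$ with $\tilde\Phi(\xi(n_1),\ldots,\xi(n_k))=\Phi(n_1,\ldots,n_k)$. Its coefficients are those of $\Phi$.

For $1\le i\le k$ and $S\subseteq\{1,\ldots,k\}$, introduce the following fields:

\vskip 3pt\noindent$\bullet$ scalar fields $g$, $s^i$, and $v^i$;

\noindent$\bullet$ fields $f^i(\eta)$ and $u^i(\eta)$, linear in $\eta\in V$, with $m+1$ components each;

\noindent$\bullet$ fields $y^S(\eta_S)$, multilinear in $\eta_S=(\eta_i)_{i\in S}$, with $(m+1)^{|S|}$ components.

\vskip 3pt\noindent
The lattice is
\begin{equation}\label{code}
\begin{aligned}
&\dot g=\dot s^i=\dot f^i(\eta)=0,\qquad\dot v^i=s^if^i(\xi(0)),\qquad\dot u^i(\eta)=f^i(U\eta)-f^i_1(\eta),\\
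&\dot y^S(\eta_S)=\sum_{i\in S}f^i(\eta_i)\,y^{S\setminus\{i\}}(\eta_{S\setminus\{i\}})+\epsilon_S\,\tilde\Phi(\eta_S)\,g ,
\end{aligned}
\end{equation}
where the last term is present ($\epsilon_S=1$) only for $S=\{1,\ldots,k\}$. It is quadratic, has integer coefficients, and has $L=1$.

Put $h=2k+2$ and $w_j=h^h+h^j$ for $1\le j\le 2k+1$. Then (\ref{code}) is dilation invariant with $\delta=1$ and
\begin{gather*}
W(u^i)=w_i,\quad W(f^i)=w_i+1,\quad W(s^i)=w_{k+i},\quad W(v^i)=w_i+w_{k+i},\\
W(y^S)=w_{2k+1}+\sum_{i\in S}w_i,\qquad W(g)=W(y^{\{1,\ldots,k\}})+1 .
\end{gather*}
Select the rank $R=w_1+\cdots+w_{2k+1}$.

\subsection{Computation of the Densities}
\begin{lemma}\label{diophantine}
Modulo trivial densities, the uniform densities of rank $R$ of (\ref{code}) have a basis $\rho_{\bf n}$ indexed by the solutions ${\bf n}\in\mathbb Z^k$ of $\Phi({\bf n})=0$. The order of $\rho_{\bf n}$ is $\max(0,n_1,\ldots,n_k)-\min(0,n_1,\ldots,n_k)$.
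\end{lemma}

\begin{proof}
{\bf Step 1: Find the monomials of rank $R$.}
The weights express the rank of a monomial as
\[
\sum_j\mu_jw_j+\phi=\mu h^h+\sum_j\mu_jh^j+\phi ,\qquad\mu=\sum_j\mu_j ,
\]
where $\phi\le\mu$ counts the factors $f^i$ and $g$. If this equals $R$, then $\mu<h$, because $R<h^{h+1}$. So $\mu$, the $\mu_j$, and $\phi$ are the digits of $R$ in base $h$. Thus $\phi=0$ and all $\mu_j=1$.

The monomial therefore has exactly one factor $y^S$, which we shift to site $0$. For each $i\in S$ it has a factor $s^i_{n_i}$. For each $i\notin S$ it has either a factor $s^i_{n_i}u^i_n$ or a factor $v^i_{n_i}$. There are no other factors.

Let $\rho$ be a combination of these monomials. Every monomial of $\D_t\rho$ has exactly one factor $y^S$ or $g$, and that factor is at site $0$. Hence $\D_t\rho$ is a total difference only if it is zero. Also, $\D_t$ preserves the site $n_i$ of the factor $s^i$ or $v^i$. So each ${\bf n}=(n_1,\ldots,n_k)$ can be treated separately.

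\vskip 4pt
\noindent{\bf Step 2: Cancel the terms in $f^i$.}
Fix ${\bf n}$. Let $C_i$ be the direct sum of a copy of $V$ with elements $[\eta]$, copies of $V$ with elements $u_n(\eta)$ for $n\in\mathbb Z$, and a line spanned by $v$. By Step 1, the candidates form the space $C_1\otimes\cdots\otimes C_k$. Here $[\eta]$ in the $i$th place means that $i\in S$ and $\eta_i=\eta$. Define $\partial_i$ on $C_i$ by
\[
\partial_i[\eta]=f_0(\eta),\qquad\partial_iu_n(\eta)=f_n(U\eta)-f_{n+1}(\eta),\qquad\partial_iv=f_{n_i}(\xi(0)).
\]
By (\ref{code}), the terms of $\D_t\rho$ that contain $f^i$ are given by applying $\partial_i$ to the $i$th tensor factor. No term contains two of $f^1,\ldots,f^k,g$. So all terms in $f^1,\ldots,f^k$ vanish if and only if $\rho\in\ker\partial_1\otimes\cdots\otimes\ker\partial_k$.

A telescoping sum shows that $\ker\partial_i$ contains
\[
c_i=[\xi(n_i)]-\sum_{n=0}^{n_i-1}u_n\bigl(\xi(n_i-n-1)\bigr)-v ,
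\]
where for $n_i<0$ the sum means $-\sum_{n=n_i}^{-1}$, and for $n_i=0$ it is empty.

To see that $c_i$ spans the kernel, let $[\eta]+\sum_nu_n(\zeta_n)$ be an element of the kernel without $v$. Suppose some $\zeta_n\ne0$, and let $n'$ and $n''$ be the least and greatest such $n$. The image of the sum has nonzero components at the distinct sites $n'$ and $n''+1$. The term $f_0(\eta)$ cannot cancel both. So all $\zeta_n=0$, and then $\eta=0$.

\vskip 4pt
\noindent{\bf Step 3: Cancel the term in $g$.}
The only candidate left, up to a factor, is $\rho_{\bf n}=c_1\otimes\cdots\otimes c_k$. By (\ref{code}),
\[
\D_t\rho_{\bf n}=\Phi({\bf n})\,g\,s^1_{n_1}\cdots s^k_{n_k}.
\]
So $\rho_{\bf n}$ is a density exactly when $\Phi({\bf n})=0$. Its order is read off from the $c_i$.
\end{proof}

The Davis-Putnam-Robinson-Matiyasevich theorem \cite{Mat} provides a polynomial $\Psi(\tau,n_1,\ldots,n_k)$ with integer coefficients and the following property. No algorithm decides, given $\tau\in\mathbb N$, whether $\Psi(\tau,{\bf n})=0$ has a solution ${\bf n}\in\mathbb Z^k$.

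\begin{theorem}\label{undecidable}
There are fixed $N$, weights, and a rank $R$ for which the following problem is undecidable. Given a dilation invariant lattice (\ref{dde}) with $L=1$, degree two, and integer coefficients, does it have a nontrivial uniform density of rank $R$? Moreover, no computable function of the coefficients bounds the order of the shortest such density, when one exists.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{diophantine} to $\Phi=\Psi(\tau,\cdot)$. The numbers $k$ and $m$ can be chosen independently of $\tau$, and they determine $N$, the weights, and $R$. A density exists exactly when $\Phi$ has an integer zero. A computable bound on the order would reduce this question to a finite linear system.
\end{proof}

\section{Summary}
The method of undetermined coefficients can be made complete at each rank for every nonlinear scalar polynomial lattice, and for every polynomial system whose leading part has no local integral. For scalar lattices and regular systems, the number of shifts grows at most linearly with the rank. For dilation invariant systems, the absence of local integrals is exactly the condition for each rank to carry a finite-dimensional space of densities. No method can be complete for all systems, since the existence of a density of one fixed rank is already undecidable.

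The bounds concern polynomial densities only. The bound in Theorem~\ref{general} is far too large for direct use, and we do not know whether a linear bound holds for every lattice without local integrals.

\begin{thebibliography}{99}
\bibitem{Adler} V.E. Adler, Necessary integrability conditions for evolutionary lattice equations, Theor. Math. Phys. {\bf 181} (2014) 1367--1382.
\bibitem{BHHKP} P. Bell, V. Halava, T. Harju, J. Karhum\"aki, and I. Potapov, Matrix equations and Hilbert's tenth problem, Int. J. Algebra Comput. {\bf 18} (2008) 1231--1241.
\bibitem{DN} A. Douglis and L. Nirenberg, Interior estimates for elliptic systems of partial differential equations, Comm. Pure Appl. Math. {\bf 8} (1955) 503--538.
\bibitem{GH98} \"U. G\"okta\c{s} and W. Hereman, Computation of conservation laws for nonlinear lattices, Physica D {\bf 123} (1998) 425--436.
\bibitem{GH11} \"U. G\"okta\c{s} and W. Hereman, Symbolic computation of conservation laws, generalized symmetries, and recursion operators for nonlinear differential-difference equations, arXiv:1104.4582.
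\bibitem{GHE} \"U. G\"okta\c{s}, W. Hereman, and G. Erdmann, Computation of conserved densities for systems of nonlinear differential-difference equations, Phys. Lett. A {\bf 236} (1997) 30--38.
\bibitem{HAEHH} W. Hereman, P.J. Adams, H.L. Eklund, M.S. Hickman, and B.M. Herbst, Direct methods and symbolic software for conservation laws of nonlinear equations, arXiv:0803.0083.
\bibitem{Hickman} M.S. Hickman, Leading order integrability conditions for differential-difference equations, J. Nonlinear Math. Phys. {\bf 15} (2008) 66--86.
\bibitem{HH} M.S. Hickman and W. Hereman, Computation of densities and fluxes of nonlinear differential-difference equations, Proc. R. Soc. Lond. A {\bf 459} (2003) 2705--2729.
\bibitem{LY} D. Levi and R. Yamilov, Conditions for the existence of higher symmetries of evolutionary equations on the lattice, J. Math. Phys. {\bf 38} (1997) 6648--6674.
\bibitem{Mat} Yu.V. Matiyasevich, {\em Hilbert's Tenth Problem}, MIT Press, Cambridge, MA, 1993.
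\bibitem{MNW} A.V. Mikhailov, V.S. Novikov, and J.P. Wang, Perturbative symmetry approach for differential-difference equations, Commun. Math. Phys. {\bf 393} (2022) 1063--1104.
\bibitem{Suris} Yu.B. Suris, {\em The Problem of Integrable Discretization: Hamiltonian Approach}, Birkh\"auser, Basel, 2003.
\end{thebibliography}
\end{document}
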